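# The optimal solvability condition for variable exponent double phase problems with convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo-Blanco, Gasiński, Harjulehto and Winkert solved the variable exponent double phase problem with a subcritical convection term satisfying $f(x,s,\xi)s\le b_1|\xi|^{p(x)}+b_2|s|^m+\omega(x)$, where $m=\min p$, under the coercivity condition $b_1+b_2/\lambda_1<1$. We replace this condition by
$$b_2\Big(1+\frac{b_1}{m-1}\Big)^{m-1}<\lambda_*,$$
where $\lambda_*\in[\lambda_1,\infty]$ depends only on the functions whose gradient lives in $\{p=m,\ \mu=0\}$. We show that this threshold is optimal for every operator in the class. The constant $b_1$ may be arbitrarily large and the growth may be critical. For $b_1<1$, natural growth is enough, whereas for $b_1>1$ the critical exponent cannot be exceeded. We also extend uniqueness from $p\equiv2$ and a small linear drift to the optimal range $\frac{2N}{N+1}\le p(x)\le2$ and arbitrary Lipschitz convection.

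## 1. Results

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open. Throughout, $p,q$ are measurable and
$$1<m:=\operatorname{ess\,inf}p,\qquad p(x)<q(x)\le q_+<\infty,\qquad 0\le\mu\in L^1(\Omega).$$
Suppressing the variable $x$, we write
$$H(\xi)=|\xi|^{p(x)}+\mu(x)|\xi|^{q(x)},\qquad A(\xi)=|\xi|^{p(x)-2}\xi+\mu(x)|\xi|^{q(x)-2}\xi .$$
Let $X\subset W^{1,m}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the Luxemburg norm $\|\nabla u\|_H$. Under the hypotheses of [1], this is the space $W_0^{1,\mathcal H}(\Omega)$ used there. Let $\lambda_1$ be the first Dirichlet eigenvalue of the $m$-Laplacian.

For a Carathéodory function $f$ we study
$$-\operatorname{div}A(\nabla u)=f(x,u,\nabla u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
A *weak solution* is a function $u\in X$ with $f(\cdot,u,\nabla u)\in L^1(\Omega)$ and
$$\int A(\nabla u)\cdot\nabla\varphi=\int f(x,u,\nabla u)\varphi\qquad\text{for all }\varphi\in X\cap L^\infty(\Omega). \tag{1}$$

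In the following conditions the constants are nonnegative, and $k,k_K,\omega\in L^1(\Omega)$ and $g\in L^{m'}(\Omega)$ are nonnegative functions. The growth conditions are
$$|f(x,s,\xi)|\le a_0\big(H(\xi)+|s|^{r(x)}+k(x)\big)^{1-1/r(x)}, \tag{G}$$
$$\text{for every }K:\quad |f(x,s,\xi)|\le C_KH(\xi)+k_K(x)\quad\text{if }|s|\le K. \tag{N}$$
Here $r$ is measurable and $1<r_-\le r\le r_+<\infty$. Condition (G) implies the natural growth condition (N). The one-sided conditions are
$$f(x,s,\xi)s\le b_1H(\xi)+b_2|s|^m+\omega(x), \tag{O}$$
$$f(x,s,\xi)s\le b_1H(\xi)+\big(b_3|\xi|^{m-1}+g(x)\big)|s|+\omega(x). \tag{D}$$

### 1.2 Previous results

The main existence theorem of Crespo-Blanco, Gasiński, Harjulehto and Winkert [1, Theorem 4.4] assumes the following:

- $\partial\Omega$ is Lipschitz and $\mu\in L^\infty(\Omega)$;
- $p,q,r\in C(\overline\Omega)$, $p<N$, and $q,r<p^*:=Np/(N-p)$;
- (G) and (O) hold with $|\xi|^{p(x)}$ in place of $H(\xi)$, and
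$$b_1+b_2/\lambda_1<1. \tag{2}$$

Their uniqueness theorem also assumes that $p\equiv2$, that $f-\rho(x)$ is linear in $\xi$ for some $\rho$, and that
$$(f(x,s,\xi)-f(x,t,\xi))(s-t)\le c_1|s-t|^2,\qquad |f(x,s,\xi)-f(x,s,\eta)|\le c_2|\xi-\eta|, \tag{3}$$
with $c_1/\lambda_1+c_2/\sqrt{\lambda_1}<1$. Letting $|\xi|\to\infty$ in the first inequality shows that these assumptions force $f=B(x)\cdot\xi+\rho(x)$.

The constant exponent case is due to Gasiński and Winkert [2]. Dai and Vetro [3] extended the results of [1] to three phases. They obtain uniqueness when one uniformly present phase is exactly quadratic. See also Avci [4]. These works use surjectivity theorems for coercive operators, and I know of no existence theorem for the whole class (O) that goes beyond coercivity.

More is known for special equations.

- For positive solutions of $-\Delta u=\lambda u+b|\nabla u|^2/u+g$ with $b<1$, the threshold $\lambda_1/(1+b)$ appears in [5]; see also [6].
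- For operators with standard growth, natural growth terms are treated in [7, 8], and drifts without smallness go back to [9].
- Uniqueness for $p$-Laplace type operators with first order terms is studied in [10, 11, 12].

### 1.3 New results

Put $Z=\{x\in\Omega: p(x)=m,\ \mu(x)=0\}$ and
$$\lambda_*=\inf\left\{\frac{\int|\nabla\phi|^m}{\int|\phi|^m}:\ 0\ne\phi\in X,\ \nabla\phi=0\text{ a.e. in }\Omega\setminus Z\right\},\qquad \gamma=1+\frac{b_1}{m-1},$$
with $\inf\emptyset=\infty$. Thus $\lambda_*\ge\lambda_1$, and $\lambda_*=\infty$ if $|Z|=0$.

Call $r$ *admissible* if one of the following holds:

- $X$ embeds compactly in $L^{r(\cdot)}(\Omega)$, as it does in the setting of [1];
- $p$ is log-Hölder continuous on $\overline\Omega$, $\max p<N$, and $r=p^*$.

**Theorem 1 (existence).** *Suppose that either (O) holds with*
$$b_2\,\gamma^{m-1}<\lambda_*, \tag{4}$$
*or (D) holds. Suppose also that one of the following holds:*

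*(I) condition (G), with an admissible $r$;*

*(II) condition (N), and $b_1<1$.*

*Then (P) has a weak solution. In case (I), identity (1) holds for all $\varphi\in X$.*

The solution is nontrivial if $f(\cdot,0,0)\ne0$. Condition (2) implies (4), because $(1-b_1)\gamma^{m-1}\le(1-b_1)e^{b_1}\le1$ for $b_1<1$. So Theorem 1 contains [1, Theorem 4.4].

For the Laplacian, $b_2<(1-b_1)\lambda_1$ is replaced by $b_2<\lambda_1/(1+b_1)$, for every $b_1\ge0$. If $|Z|=0$, case (I) needs no restriction at all on $b_1$ and $b_2$.

**Theorem 2 (optimality).**

*(a) Let $\Omega,p,q,\mu$ be arbitrary, and let $b_2\gamma^{m-1}>\lambda_*$. There is a continuous function $f=f(s,\xi)$ with*
$$0<f\le C(1+|s|)^{m-1},\qquad fs\le b_1|\xi|^{p(x)}+b_2|s|^m+C,$$
*for which (P) has no weak solution.*

*(b) Let $N\ge3$, $p\equiv2$, $\mu=0$, and let $\Omega$ be the unit ball. For every $b_1>1$ and every constant $r>\frac{2N}{N-2}$, there is an $f$ satisfying (G), and (O) with $b_2=0$, for which (P) has no weak solution.*

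To my knowledge, the combination of Theorems 1 and 2 is new even for the Laplacian. The borderline cases, namely equality in (4) and $b_1=1$ in (II), are not decided here.

For uniqueness we use the condition
$$H(t)\ge c\min\{t^2,t^\ell\}\quad(t\ge0),\qquad\text{with }c>0,\ 1<\ell\le2. \tag{5}$$
It holds with $\ell=m$ if $p\le2$. If also $\operatorname{ess\,inf}\mu>0$, it holds with $\ell=\min\{2,\operatorname{ess\,inf}q\}$.

**Theorem 3 (uniqueness).** *Problem (P) has at most one weak solution in each of the following cases.*

*(a) Condition (5) holds with $\ell\ge\frac{2N}{N+1}$, for instance because $\frac{2N}{N+1}\le p(x)\le2$. The function $f$ is nonincreasing in $s$ and Lipschitz in $\xi$, with any constant.*

*(b) Condition (5) holds, and $f$ is nonincreasing in $s$. For some $\sigma\in(2,\infty)$ with $\frac1\sigma\ge\frac1\ell-\frac1N$, and with $\Theta=|\xi|+|\eta|>0$,*
$$|f(x,s,\xi)-f(x,s,\eta)|\le C\big(H(\Theta)+k(x)\big)^{\frac12-\frac1\sigma}\,\frac{H(\Theta)^{1/2}}{\Theta}\,|\xi-\eta|.$$

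*(c) $p\equiv2$, and (3) holds with $\sqrt{c_1}+c_2/2<\sqrt{\lambda_1}$.*

*For every constant $p\notin[\frac{2N}{N+1},2]$, uniqueness can fail for $f=B(x)\cdot\xi$ with $\|B\|_\infty$ arbitrarily small.*

Each of (a) and (c) contains the uniqueness theorem of [1]. For (c), use $1-x^2\le2(1-x)$ with $x=\sqrt{c_1/\lambda_1}$. For the pure $p$-Laplacian, results and examples like those in (a) and (b) are known [10, 11]. The new point in (a) and (b) is that they hold for double phase operators with merely measurable data.

For example, if $p\equiv2$, Theorems 1 and 3 give exactly one solution for $f=B\cdot\xi+\rho$, for all $B\in L^\infty$ and $\rho\in L^2$.

The proof of Theorem 1 does not begin with an energy bound. It first shows that approximate solutions carry uniformly little energy above a high level. This estimate gives both the energy bound and compactness.

## 2. Preliminaries

The space $X$ is reflexive, since $u\mapsto(\nabla u,\mu^{1/q}\nabla u)$ identifies it with a closed subspace of $(L^{p(\cdot)})^N\times (L^{q(\cdot)})^N$. It embeds compactly in $L^m$. Boundedness and convergence to zero in $X$ are equivalent to the same properties of $\int H(\nabla u)$. Moreover, $\int H(\nabla u)\ge\|u\|_X^m$ if $\|u\|_X\ge1$.

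We use $|\xi|^m\le1+H(\xi)$, and $H(\kappa\xi)\le\kappa^mH(\xi)$ for $0\le\kappa\le1$. Separating the cases $|\eta|\le\Lambda|\xi|$ and $|\eta|>\Lambda|\xi|$ gives
$$|A(\xi)||\eta|\le\Lambda H(\xi)+\max\{\Lambda^{1-m},\Lambda^{1-q_+}\}H(\eta)\qquad(\Lambda>0). \tag{6}$$
By Young's inequality, (G) implies
$$|f(x,s,\xi)|\,t\le\delta\big(H(\xi)+|s|^{r(x)}+k\big)+C_\delta t^{r(x)}\qquad(t\ge0,\ \delta>0). \tag{7}$$
The standard monotonicity inequality, applied to each phase, gives
$$e(\xi,\eta):=(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c\,\frac{H(\Theta)}{\Theta^2}|\xi-\eta|^2,\qquad\Theta=|\xi|+|\eta|, \tag{8}$$
with $c=c(m,q_+)>0$.

**Lemma 4.**

*(i) If $u,v\in X$, and $\Psi:\mathbb R^2\to\mathbb R$ is Lipschitz with $\Psi(0)=0$, then $\Psi(u,v)\in X$.*

*(ii) If $(u_n)$ is bounded in $X$, $u\in X$, and $\int e(\nabla u_n,\nabla u)\to0$, then $u_n\to u$ in $X$.*

*Proof.* (i) Compactly supported Lipschitz functions belong to $X$, by mollification, dominated convergence and $\mu\in L^1$. Let $u_n,v_n\in C_c^\infty$ converge to $u,v$ in $X$. Then $\Psi(u_n,v_n)$ is bounded in $X$ and converges to $\Psi(u,v)$ in $L^m$. Reflexivity gives the claim.

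(ii) Let $0<\delta<1$. Distinguishing whether $|\xi-\eta|\le\delta\Theta$, we obtain from (8) that $H(\xi-\eta)\le\delta H(\Theta)+C\delta^{-2}e(\xi,\eta)$. Integrate, let $n\to\infty$, and then let $\delta\to0$. ∎

The next lemma is a localization in the spirit of P.-L. Lions' concentration-compactness principle.

**Lemma 5.** *Let $r$ be admissible. Then $X\hookrightarrow L^{r(\cdot)}$, and there is a constant $S$ with the following property. If $w_j\rightharpoonup0$ in $X$ and $\int H(\nabla w_j)\le\varepsilon$, where $0<\varepsilon\le1$, then*
$$\limsup_j\int|w_j|^{r(x)}\le S\varepsilon^{1+1/N}.$$

*Proof.* If the embedding is compact, the left side is zero. In the other case we use two facts about $W_0^{1,p(\cdot)}(\Omega)$: it satisfies $\|v\|_{p^*(\cdot)}\le C\|\nabla v\|_{p(\cdot)}$, and it embeds compactly in $L^{p(\cdot)}$ [13, Theorems 8.3.1 and 8.4.2].

We have $p^*/p>1+1/N$ on $\overline\Omega$. Hence there is a finite smooth partition of unity $(\eta_i)$ on $\overline\Omega$ such that $r_i\ge(1+1/N)p_i$, where $r_i=\inf r$ and $p_i=\sup p$ over $\overline\Omega\cap\operatorname{supp}\eta_i$.

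Now $\|\eta_i\nabla w_j\|_{p(\cdot)}\le\varepsilon^{1/p_i}$ and $\|w_j\nabla\eta_i\|_{p(\cdot)}\to0$. So $\|\eta_iw_j\|_{r(\cdot)}\le C\varepsilon^{1/p_i}$ for large $j$. This gives $\int|\eta_iw_j|^{r(x)}\le C'\varepsilon^{r_i/p_i}\le C'\varepsilon^{1+1/N}$. Sum over $i$. ∎

## 3. The tail estimate

In Sections 3 and 4 we assume the hypotheses of Theorem 1.

By Young's inequality, (D) implies (O) with a slightly larger $b_1$ and with some $b_2$ and $\omega$. So we may always use (O), with $b_1<1$ in case (II). Condition (4) is used only in Step 3 below, and (D) itself only in Step 4.

Let $\pi_K(s)=\max\{-K,\min\{s,K\}\}$ and $f_n=\pi_n\circ f$. Then $f_n=\vartheta f$ with $0\le\vartheta\le1$ pointwise. Hence every nonnegative upper bound for a multiple of $f$ holds for the same multiple of $f_n$.

The operator $u\mapsto-\operatorname{div}A(\nabla u)-f_n(\cdot,u,\nabla u)$ from $X$ to $X^*$ is bounded and demicontinuous. It is coercive because $|f_n|\le n$. By Lemma 4(ii) and the compactness of $X\hookrightarrow L^1$, it has property $(S_+)$, so it is pseudomonotone. A bounded, coercive, pseudomonotone operator on a reflexive Banach space is surjective (Brezis' theorem, recalled in [1, Section 2]). Thus there are $u_n\in X$ with
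$$\int A(\nabla u_n)\cdot\nabla\varphi=\int F_n\varphi\quad(\varphi\in X),\qquad F_n:=f_n(\cdot,u_n,\nabla u_n). \tag{9}$$
All test functions used below belong to $X$ by Lemma 4(i).

**Proposition 6.** *We have $\displaystyle\tau(t):=\sup_n\int_{\{|u_n|>t\}}H(\nabla u_n)\to0$ as $t\to\infty$.*

*Proof.* The hypotheses are invariant under $f(x,s,\xi)\mapsto-f(x,-s,-\xi)$, so it suffices to consider the sets $\{u_n>t\}$.

The function $t\mapsto\int_{\{u_n>t\}}H(\nabla u_n)$ is nonincreasing and tends to zero. It is continuous, because $\nabla u_n=0$ a.e. on each level set.

Suppose the claim fails. Then for every sufficiently small $\varepsilon\in(0,1]$ there are functions $v_j=u_{n_j}$ and levels $T_j\to\infty$ with
$$E_j(T_j)=\varepsilon,\qquad\text{where }E_j(t):=\int_{\{v_j>t\}}H(\nabla v_j).$$
Put $w_j=(v_j-T_j)^+$ and $\Omega_j=\{v_j>T_j\}$. Then $\int H(\nabla w_j)=\varepsilon$.

**Step 1. If $\varepsilon$ is small enough, then $\liminf_j T_j^m|\Omega_j|>0$.**

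Consider case (I), and let $0<t\le s$. If $t\le s/(2b_1+2)$, multiply (O) by $t/s$. Otherwise $s<(2b_1+2)t$, and we use (7) with $\delta=\frac12$. In both cases
$$f(x,s,\xi)\,t\le\tfrac12H(\xi)+Ct^{r(x)}+b_2s^m+\omega+k .$$
Testing (9) with $w_j$ therefore gives
$$\tfrac12\varepsilon\le C\int w_j^{r(x)}+\int_{\Omega_j}(b_2v_j^m+\omega+k), \tag{10}$$
where $C$ does not depend on $\varepsilon$ or $j$. In case (II), condition (O) directly gives
$$(1-b_1)\varepsilon\le\int_{\Omega_j}(b_2v_j^m+\omega). \tag{11}$$

Suppose $T_j^m|\Omega_j|\to0$ along a subsequence. Then $|\Omega_j|\to0$, so $w_j\rightharpoonup0$ in $X$ and $w_j\to0$ in $L^m$. Since $v_j=T_j+w_j$ on $\Omega_j$, the integrals over $\Omega_j$ in (10) and (11) tend to zero.

In case (II) this contradicts (11). In case (I), Lemma 5 gives $\frac12\varepsilon\le CS\varepsilon^{1+1/N}$, which is false for small $\varepsilon$. We fix such an $\varepsilon$ from now on.

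**Step 2. $E_j(T_j/2)\to\infty$.**

Apply the embedding $W_0^{1,m}\hookrightarrow L^{mN/(N-1)}$ to $(v_j-T_j/2)^+$. With Step 1, for large $j$,
$$c\,T_j^{1/N}\le\tfrac12T_j|\Omega_j|^{\frac{N-1}{mN}}\le C\big(E_j(T_j/2)+|\Omega|\big)^{1/m}.$$

**Step 3. Contradiction under (4).**

Put $\theta=\gamma+b_1\ge1$, so that $\theta-1=m(\gamma-1)$. Define
$$\bar v_j=\min\{v_j^+,T_j\},\qquad D_j=\int_{\{0<v_j<T_j\}}v_j^{\theta-1}H(\nabla v_j),\qquad y_j=\frac{\bar v_j^{\,\gamma}}{D_j^{1/m}},\qquad\rho_j=\frac{T_j^{\gamma-1}}{D_j^{1/m}} .$$
Since $D_j\ge(T_j/2)^{\theta-1}(E_j(T_j/2)-\varepsilon)$, Step 2 gives $\rho_j\to0$.

Test (9) with $\bar v_j^{\,\theta}$ and use (O). On $\{v_j>0\}$ we have
$$\bar v_j^{\,\theta}/v_j\le\bar v_j^{\,\theta-1}\le T_j^{\theta-1},\qquad \bar v_j^{\,\theta-1}v_j^m=\big(\bar v_j^{\,\gamma}+T_j^{\gamma-1}w_j\big)^m.$$
Hence
$$\theta D_j\le b_1D_j+T_j^{\theta-1}\big(b_1\varepsilon+\|\omega\|_1\big)+b_2\int\big(\bar v_j^{\,\gamma}+T_j^{\gamma-1}w_j\big)^m .$$
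Dividing by $D_j$, we obtain
$$\gamma\le C\rho_j^m+b_2\|y_j+\rho_jw_j\|_m^m. \tag{12}$$

Next, $\nabla y_j=\kappa_j\nabla v_j$, where
$$\kappa_j=\gamma D_j^{-1/m}v_j^{\gamma-1}\mathbf 1_{\{0<v_j<T_j\}}\le\gamma\rho_j.$$
Fix $\Lambda\ge1$. For large $j$ we have $\Lambda\kappa_j\le1$, and so
$$\int H(\Lambda\nabla y_j)\le\Lambda^m\int\kappa_j^mH(\nabla v_j)=\Lambda^m\gamma^m.$$
In particular, along a subsequence, $y_j\rightharpoonup y$ in $X$ and $y_j\to y$ in $L^m$. By weak lower semicontinuity, for every $\Lambda\ge1$,
$$\int\Big(\Lambda^{p(x)-m}|\nabla y|^{p(x)}+\mu\,\Lambda^{q(x)-m}|\nabla y|^{q(x)}\Big)\le\gamma^m .$$
Let $\Lambda\to\infty$. Since $q>p\ge m$, we find that $\nabla y=0$ a.e. outside $Z$, and that $\int|\nabla y|^m\le\gamma^m$.

The sequence $(w_j)$ is bounded in $L^m$, so (12) gives $\gamma\le b_2\|y\|_m^m$. Thus $y\ne0$ and $\lambda_*\le b_2\gamma^{m-1}$, contrary to (4).

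**Step 4. Contradiction under (D).**

We use the slicing idea of [9], and drop the index $j$. Let $\delta\in(0,\frac12)$. Choose levels $T/2=t_0<\dots<t_l=T$ with
$$t_{i+1}-t_i\le\delta T,\qquad|\{t_i<v<t_{i+1}\}|\le\delta,$$
where $l$ is bounded in terms of $\delta$ and $|\Omega|$ only. To obtain them, take a uniform grid and add those levels $\inf\{t:|\{v>t\}|\le i\delta\}$, $i\in\mathbb N$, that lie in $(T/2,T)$.

Let $z_i=\min\{(v-t_i)^+,t_{i+1}-t_i\}$ and $\nu=\max\{1,\frac{mN}{m+N}\}<m$. The Sobolev and Hölder inequalities give
$$\|z_i\|_m\le C\|\nabla z_i\|_\nu\le C\delta^{\frac1\nu-\frac1m}(E(t_i)+1)^{1/m}.$$
Test (9) with $z_i$. Using (D), the bound $z_i\le2\delta v$ on $\{v>t_i\}$, and Hölder's inequality, we get
$$E(t_i)-E(t_{i+1})\le2\delta b_1E(t_i)+\|\omega\|_1+C\delta^{\frac1\nu-\frac1m}(E(t_i)+1).$$
For a small $\delta$ independent of $j$, this gives $E(t_i)\le2E(t_{i+1})+C$. Since $E(t_l)=\varepsilon$ and $l$ is bounded, $E_j(T_j/2)$ is bounded. This contradicts Step 2. ∎

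## 4. Proof of Theorem 1

**Energy bound.** By Proposition 6,
$$\sup_n\|u_n-\pi_Ku_n\|_X\to0\qquad(K\to\infty). \tag{13}$$
So $(u_n)$ is bounded in $L^m$, and in case (I) also in $L^{r(\cdot)}$.

Test (9) with $u_n$. Use (7) with $\delta=\frac12$ in case (I), and (O) in case (II). It follows that $(u_n)$ is bounded in $X$. Along a subsequence, $u_n\rightharpoonup u$ in $X$, and $u_n\to u$ in $L^m$ and a.e.

**Strong convergence in case (I).** By (13) and the embedding $X\hookrightarrow L^{r(\cdot)}$, the functions $|u_n|^{r(x)}$ are equi-integrable. Vitali's theorem gives $\int|u_n-u|^{r(x)}\to0$.

By (7), $\limsup\int|F_n||u_n-u|\le C\delta$ for every $\delta>0$. Testing (9) with $u_n-u$ therefore gives $\int e(\nabla u_n,\nabla u)\to0$. By Lemma 4(ii), $u_n\to u$ in $X$.

**Strong convergence in case (II).** We adapt the exponential test functions of [7, 8]. Fix $M>K>0$ and put
$$z_n=\pi_Ku_n-\pi_Ku,\qquad\zeta(s)=\exp(C_K\pi_K(s))\,\max\{1,\min\{s,M\}/K\}.$$
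Use (N) for $|s|\le K$, and (O) with $b_1<1$ for $s>K$. On $\{u_n>-K\}$ we obtain
$$\zeta(u_n)F_n\le\zeta'(u_n)H(\nabla u_n)+C\big(|u_n|^m+k_K+\omega\big)+C\,\mathbf 1_{\{u_n>M\}}H(\nabla u_n).$$
Here $C$ depends on $K$, but not on $M$ or $n$.

Note that $z_n>0$ implies $u_n>-K$. Also $0\le z_n^+\le2K$ and $z_n\to0$ a.e. Testing (9) with $\zeta(u_n)z_n^+$ thus gives
$$\limsup_n\int\zeta(u_n)A(\nabla u_n)\cdot\nabla z_n^+\le2KC\,\tau(M). \tag{14}$$

In (14) we may replace $A(\nabla u_n)$ by $A(\nabla\pi_Ku_n)-A(\nabla\pi_Ku)$. Indeed, both resulting error terms tend to zero:

- The first is at most $\|\zeta\|_\infty\int_{\{|u_n|>K\}}|A(\nabla u_n)||\nabla\pi_Ku|$. Since $\nabla\pi_Ku=0$ a.e. on $\{|u|\ge K\}$, dominated convergence gives $\int_{\{|u_n|>K\}}H(\nabla\pi_Ku)\to0$. Now use (6) with small $\Lambda$.
- The second is $\int\zeta(u_n)A(\nabla\pi_Ku)\cdot\nabla z_n^+$. By (6) with large $\Lambda$ and dominated convergence, replacing $\zeta(u_n)$ by $\zeta(u)$ changes it by $o(1)$. It then tends to zero because $z_n^+\rightharpoonup0$ in $X$.

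Since $\zeta\ge\exp(-C_KK)$, we conclude that
$$\limsup_n\int_{\{z_n>0\}}e(\nabla\pi_Ku_n,\nabla\pi_Ku)\le C'\tau(M),$$
with $C'$ independent of $M$. Let $M\to\infty$. The set $\{z_n<0\}$ is treated symmetrically, and $\nabla z_n=0$ a.e. on $\{z_n=0\}$. Lemma 4(ii) gives $\pi_Ku_n\to\pi_Ku$ in $X$. By (13), $u_n\to u$ in $X$.

**Passage to the limit.** In both cases, along a subsequence, $F_n\to F:=f(\cdot,u,\nabla u)$ a.e., and the functions $H(\nabla u_n)$ are equi-integrable.

Since $\int F_nu_n=\int H(\nabla u_n)\ge0$, condition (O) gives
$$\int|F_nu_n|\le2\int(F_nu_n)^+\le C.$$
Hence $\int_{\{|u_n|>K\}}|F_n|\le C/K$. Together with (N), this shows that $(F_n)$ is equi-integrable. So $F_n\to F$ in $L^1$, and (1) follows from (9).

In case (I), (7) shows that $F\varphi\in L^1$ for every $\varphi\in X$. Apply (1) to $\pi_K\varphi$ and let $K\to\infty$. ∎

## 5. Proof of Theorem 2

In both examples $f\ge0$. Testing (1) with $\pi_K(u^-)$ then shows that every weak solution is nonnegative.

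### Part (a)

We use a Picone type argument, as in [14]. Choose $\lambda$ with $\gamma^{1-m}\lambda_*<\lambda<b_2$. There is $\phi\in X$ with $\nabla\phi=0$ a.e. outside $Z$ and
$$\gamma^{1-m}\int|\nabla\phi|^m<\lambda\int|\phi|^m.$$
Replacing $\phi$ by $\pi_K|\phi|$ with $K$ large, we may assume that $\phi$ is bounded and nonnegative.

The sets $N_L=\{0<(m-1)L\phi<m|\nabla\phi|\}$ decrease to a null set as $L\to\infty$. Fix $L$ so large that
$$\gamma^{1-m}\int|\nabla\phi|^m+\int_{N_L}|\nabla\phi|^m<\lambda\int\phi^m. \tag{15}$$
Define
$$f(s,\xi)=(1+|s|)^{m-1}\Big[\lambda+b_1\min\Big\{\frac{|\xi|}{1+|s|},L\Big\}^m\Big].$$
Then $0<f\le C(1+|s|)^{m-1}$, and
$$fs\le\lambda(1+|s|)^m+b_1|\xi|^m\le b_1|\xi|^{p(x)}+b_2|s|^m+C.$$

Suppose that $u$ is a weak solution, and put $t=|\nabla u|/(1+u)$. Test (1) with $\phi^m(1+u)^{1-m}$, which lies in $X\cap L^\infty$ by Lemma 4(i). Outside $Z$ the integrand on the left of (1) is nonpositive, because $\nabla\phi=0$ there. On $Z$ we have $A(\xi)=|\xi|^{m-2}\xi$. Hence
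$$\lambda\int\phi^m\le\int_ZP,\qquad P:=m(\phi t)^{m-1}|\nabla\phi|-(m-1)(\phi t)^m-b_1\phi^m\min\{t,L\}^m .$$

We use Young's inequality in the form $ma^{m-1}b\le(m-1)c\,a^m+c^{1-m}b^m$.

- Where $t\le L$, take $c=\gamma$. Since $(m-1)\gamma=m-1+b_1$, this gives $P\le\gamma^{1-m}|\nabla\phi|^m$.
- Where $t>L$, take $c=1$ to get $P\le|\nabla\phi|^m$. In this region we also have $P\le0$ outside $N_L$.

These bounds contradict (15). ∎

### Part (b)

Since $b_1>1$, we can choose $\alpha$ with $\frac{N-2}{1+b_1}<\alpha<\frac{N-2}2$. Put $c=(1+2b_1)\alpha^2-(N-2)\alpha$, so that $c>b_1\alpha^2$. Define
$$f(x,s,\xi)=|x|^{-2}\big(|x|^{-\alpha}-2b_1\alpha\,x\cdot\xi-cs\big)^+ .$$

*Condition (O).* For $s\le0$ we have $fs\le0$. For $s>0$, use $2\alpha s|\xi|/|x|\le|\xi|^2+\alpha^2s^2/|x|^2$ and $c>b_1\alpha^2$. This gives
$$fs\le b_1|\xi|^2+C|x|^{-2\alpha-2}.$$
The last term is integrable, because $2\alpha+2<N$.

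*Condition (G).* Let $k=|x|^{-2r/(r-2)}+|x|^{-(\alpha+2)r'}$. This function is integrable, because $r>\frac{2N}{N-2}$ and $\alpha+2<\frac{N+2}2$. With $Q=|\xi|^2+|s|^r+k$ we have $|x|^{-1}\le Q^{\frac12-\frac1r}$. Hence
$$|f|\le C\big(|x|^{-\alpha-2}+|x|^{-1}|\xi|+|x|^{-2}|s|\big)\le3C\,Q^{1-1/r}.$$

*Nonexistence.* Suppose that $u$ is a weak solution. Let $v(t)\ge0$ be its mean over the sphere $|x|=e^{-t}$. Testing with nonnegative radial functions gives, in distributions on $(0,\infty)$,
$$-v''+(N-2)v'\ge e^{\alpha t}+2b_1\alpha v'-cv .$$
By the choice of $c$, the function $V=e^{-\alpha t}v\ge0$ satisfies
$$(V'+dV)'\le-1,\qquad d=2(1+b_1)\alpha-(N-2)>0.$$
Therefore $V'\le V'+dV\le C-t$ for a.e. $t>1$. So $V$ eventually becomes negative, a contradiction. ∎

## 6. Proof of Theorem 3

Let $u,v$ be weak solutions and put $w=(u-v)^+$. By symmetry, it suffices to show that $w=0$.

**Case (b).** We follow the level set argument of [15, Theorem 8.1]. Suppose that $M=\operatorname{ess\,sup}w\in(0,\infty]$. For $0<t<M$ put
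$$w_t=(w-t)^+,\qquad S_t=\{w>t,\ \nabla w\ne0\}.$$
Then $|S_t|>0$. Also $|S_t|\to0$ as $t\uparrow M$, since $\nabla w=0$ a.e. on $\{w=M\}$. Set
$$\Theta=|\nabla u|+|\nabla v|,\qquad h=\frac{H(\Theta)}{\Theta^2},\qquad I_t=\int_{S_t}h|\nabla w|^2\in(0,\infty).$$

Test both equations with $\pi_Kw_t$, subtract, and let $K\to\infty$. By (8), the hypotheses on $f$, and Hölder's inequality,
$$I_t\le C\Big(\int_{S_t}(H(\Theta)+k)\Big)^{\frac12-\frac1\sigma}I_t^{1/2}\,\|w_t\|_\sigma .$$
By (5), we have $X\subset W_0^{1,\ell}$ and $h\ge c(1+\Theta)^{\ell-2}$. The Sobolev and Hölder inequalities give
$$\|w_t\|_\sigma\le C\|\nabla w_t\|_\ell\le CI_t^{1/2}\|1+\Theta\|_\ell^{1-\ell/2}.$$
Thus
$$1\le C\Big(\int_{S_t}(H(\Theta)+k)\Big)^{\frac12-\frac1\sigma},$$
with $C$ independent of $t$. This fails as $t\uparrow M$.

**Case (a).** Since $\ell\ge\frac{2N}{N+1}$, there is $\sigma\in(2,\infty)$ with $\frac1\ell-\frac1N\le\frac1\sigma\le1-\frac1\ell$. By (5), the quantity
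$$(H(\Theta)+1)^{\frac12-\frac1\sigma}H(\Theta)^{1/2}/\Theta$$
is at least a constant $c'>0$ for $\Theta\le1$. For $\Theta\ge1$ it is at least $c'\Theta^{\ell(1-1/\sigma)-1}\ge c'$. So (b) applies.

**Case (c).** Here $e(\xi,\eta)\ge|\xi-\eta|^2$. Let $\beta\ge1$ and $\psi(s)=s\,(\pi_Ks)^{2\beta-2}$ for $s\ge0$. Testing with truncations of $\psi(w)$ and using monotone convergence, we get
$$\int\psi'(w)|\nabla w|^2\le\int(c_1w+c_2|\nabla w|)\psi(w). \tag{16}$$
Since $\psi'(w)\ge(\pi_Kw)^{2\beta-2}$, Young's inequality yields
$$\int(\pi_Kw)^{2\beta-2}|\nabla w|^2\le C\int w^{2\beta}.$$
So $w\in L^{2\beta}$ implies $w^\beta\in W_0^{1,2}$, and hence $w\in L^{2\beta N/(N-1)}$. By iteration, $y=w^\beta\in W_0^{1,2}$ for every $\beta\ge1$.

Let $K\to\infty$ in (16) and write $t=1/\beta$. Then
$$(2t-t^2)\|\nabla y\|_2^2\le\Big(\frac{c_1}{\lambda_1}+\frac{c_2t}{\sqrt{\lambda_1}}\Big)\|\nabla y\|_2^2 .$$
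Choose $t=1-c_2/(2\sqrt{\lambda_1})\in(0,1]$. The inequality becomes $(t^2-c_1/\lambda_1)\|\nabla y\|_2^2\le0$. By hypothesis $t^2>c_1/\lambda_1$, so $y=0$.

**Failure outside the range.** Let $\Omega$ be the unit ball and $\mu=0$. Let $p$ be constant, with $p>2$ or $1<p<\frac{2N}{N+1}$. Put $\beta=1/(p-2)$ and
$$u(x)=\int_{|x|}^1t^\beta\,dt.$$
In both ranges $\beta p>-N$. So $u\in W_0^{1,p}$ and $N+\beta>0$. Moreover $|\nabla u|^{p-2}\nabla u=-|x|^\beta x$. Hence, weakly,
$$-\Delta_pu=(N+\beta)|x|^\beta=-(N+\beta)\frac{x}{|x|}\cdot\nabla u .$$
Given $\epsilon>0$, choose $\kappa>0$ with $\kappa^{p-2}(N+\beta)=\epsilon$. Then both $0$ and $\kappa u$ solve (P) with $f=-\epsilon\,\frac{x}{|x|}\cdot\xi$. ∎

## References

1. Á. Crespo-Blanco, L. Gasiński, P. Harjulehto, P. Winkert, *A new class of double phase variable exponent problems: Existence and uniqueness*, J. Differential Equations 323 (2022); arXiv:2103.08928.
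2. L. Gasiński, P. Winkert, *Existence and uniqueness results for double phase problems with convection term*, J. Differential Equations 268 (2020); arXiv:1905.01174.
3. G. Dai, F. Vetro, *Regularity and uniqueness to multi-phase problem with variable exponent*, arXiv:2407.14123.
4. M. Avci, *Variational and nonvariational solutions for double phase variable exponent problems*, arXiv:2502.16061.
5. D. Arcoya, L. Moreno-Mérida, *The effect of a singular term in a quadratic quasi-linear problem*, J. Fixed Point Theory Appl. 19 (2017).
6. J. Carmona, T. Leonori, S. López-Martínez, P. J. Martínez-Aparicio, *Quasilinear elliptic problems with singular and homogeneous lower order terms*, Nonlinear Anal. 179 (2019).
7. L. Boccardo, F. Murat, J.-P. Puel, *Existence de solutions non bornées pour certaines équations quasi-linéaires*, Portugal. Math. 41 (1982).
8. A. Porretta, S. Segura de León, *Nonlinear elliptic equations having a gradient term with natural growth*, J. Math. Pures Appl. 85 (2006).
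9. G. Bottaro, M. E. Marina, *Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati*, Boll. Un. Mat. Ital. 8 (1973).
10. M. F. Betta, A. Mercaldo, F. Murat, M. M. Porzio, *Uniqueness of renormalized solutions to nonlinear elliptic equations with a lower order term and right-hand side in $L^1(\Omega)$*, ESAIM Control Optim. Calc. Var. 8 (2002).
11. A. Porretta, *On the comparison principle for $p$-Laplace type operators with first order terms*, Quad. Mat. 23 (2008).
12. T. Leonori, A. Porretta, G. Riey, *Comparison principles for $p$-Laplace equations with lower order terms*, Ann. Mat. Pura Appl. 196 (2017).
13. L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
14. W. Allegretto, Y. X. Huang, *A Picone's identity for the $p$-Laplacian and applications*, Nonlinear Anal. 32 (1998).
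15. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
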